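\documentclass[reqno,12pt]{amsart}

\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\re}{Re}

\newtheorem{lem}{Lemma}[section]
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\title[Short proof of the quantitative limiting absorption principle]{A short proof of the quantitative limiting absorption principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove Datchev's version of the semiclassical resolvent bounds of Burq and Cardoso--Vodev. The exponential global bound and the linear exterior bound are both read off from one estimate with an explicit weight. After a dilation the Carleman phase is a single fixed function, and the argument is the same in every dimension.
\end{abstract}
\maketitle

\addtocounter{section}{1}

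\noindent Fix $n\ge1$ and $E>0$, and consider on $\mathbb R^n$ the operator
\begin{equation}\label{e:P}
P:=-h^2\Delta+V-E,\qquad h>0.
\end{equation}
Write $x=r\omega$ with $r=|x|$, and let a prime denote $\partial_r$. The potential $V$ is real and may depend on $h$. We assume that $V$ is bounded, uniformly in $h$,\footnote{This uniformity is implicit in \cite{da}, where it is used to bound $|E-V_\varphi|$ in the proof of Lemma~2.2.} that the distribution $V'$ belongs to $L^\infty$, and that for some $\delta_0>0$ we have the one-sided bounds
\begin{equation}\label{e:V}
V\le(1+r)^{-\delta_0},\qquad V'\le(1+r)^{-1-\delta_0}.
\end{equation}
Then $P$ is selfadjoint with domain $H^2(\mathbb R^n)$. The symbol $\|\cdot\|$ stands for the norm of $L^2(\mathbb R^n)$ and for the corresponding operator norm.

\begin{thm}
Let $s>1/2$. There exist $C,R_0,h_0>0$ such that, whenever $\varepsilon>0$ and $0<h\le h_0$,
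\begin{equation}\label{e:global}
\left\|(1+r)^{-s}(P-i\varepsilon)^{-1}(1+r)^{-s}\right\|\le e^{C/h},
\end{equation}
\begin{equation}\label{e:exterior}
\left\|(1+r)^{-s}\mathbf 1_{\ge R_0}(P-i\varepsilon)^{-1}\mathbf 1_{\ge R_0}(1+r)^{-s}\right\|\le C/h.
\end{equation}
Here $\mathbf 1_{\ge R_0}$ is the indicator of the set $\{r\ge R_0\}$.
\end{thm}

For smooth coefficients such bounds go back to Burq \cite{bu0,bu} and to Cardoso and Vodev \cite{cv}; see also Rodnianski and Tao \cite{rt}. The statement above is due to Datchev \cite{da} when $n\ne2$. Dimension two was treated by Shapiro \cite{sh}, under a hypothesis on $|\nabla V|$, and by Obovu \cite{ob}, under hypotheses on $|V|$ and $|V'|$. The papers \cite{gs,ob,vo} also allow slower decay or singularities, which we do not consider. By \cite{ddz}, exponential growth really occurs, even if one of the two cutoffs in \eqref{e:exterior} is kept.

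Our purpose is to simplify the proof. With
\[
\delta:=\min\{1,\,\delta_0,\,2s-1\},\qquad R_0:=\Big(\frac{48}{\delta E}\Big)^{1/\delta},\qquad h_0:=R_0\sqrt{\delta E/2},
\]
and $t_+:=\max\{t,0\}$, we show that for $\varepsilon>0$ and $0<h\le h_0$,
\begin{equation}\label{e:main}
\left\|\rho(P-i\varepsilon)^{-1}\rho\right\|\le\frac Ch,\qquad
\rho:=(1+r)^{-s}\exp\Big(-\frac{\sqrt E}{h}\big(\sqrt{R_0}-\sqrt r\,\big)_+^2\Big).
\end{equation}
This contains both \eqref{e:global} and \eqref{e:exterior}.

Two observations make the argument short. The first is that a dilation turns \eqref{e:V} into bounds by \emph{small} multiples of $r^{-\delta}$ and $r^{-1-\delta}$. All such potentials can be handled by the one phase $\varphi=-(1-\sqrt r)_+^2$, because conjugation by $e^{\varphi/h}$ produces an attractive Coulomb term which dominates $V$ near the origin. So there is no phase to construct. The matching, asymptotic analysis and mollification in \cite[Lemma~2.1]{da}, and the successive choices of large parameters in \cite{gs,ob,vo}, are replaced by completing a square. The Coulomb term also prevents any loss at $r=0$, so the case $n=2$ needs neither the gluing of \cite{sh} nor the Mellin transform of \cite{ob}.

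The second observation is that it pays to stop short of the usual Carleman estimate, whose right side contains $Pv$ multiplied by a growing weight. We keep instead the product $|Pv||Av|$, where $A$ is a first order operator with bounded coefficients. That inequality holds on all of $H^2$, and can be applied directly to $v=(P-i\varepsilon)^{-1}\rho f$. The separate absorption of interior and exterior remainders, and the approximation in weighted Sobolev spaces, which conclude the proofs in \cite{da,gs,sh}, are then unnecessary.

The remaining ingredients are borrowed. We differentiate a weighted spherical energy, as in \cite{cv,rt,da}. The identity \eqref{e:identity} and the treatment of its $\varphi''$ term are as in Galkowski and Shapiro \cite{gs}. A weight equal to $r^2$ near the origin appears, up to a constant, in \cite{sh,ob}. Vodev \cite{vo} takes $\varphi'$ to be a truncated power of $1+r$, and in \cite{gs,ob} it blows up at the origin in order to accommodate singular potentials. Our handling of $\varepsilon$ is the customary one for Morawetz multipliers, as in Perthame and Vega \cite{pv}. No result of these papers is used below.

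\section{Proof of Theorem}

\noindent We first normalize \eqref{e:main}. The substitution $x=R_0y$, followed by division by $E$, replaces $h$, $V$, $E$, $\varepsilon$ by $h/(R_0\sqrt E)$, $V(R_0\,\cdot)/E$, $1$, $\varepsilon/E$. It changes $(1+r)^{-s}$ by a factor lying between two positive constants. By the choice of $\delta$, $R_0$ and $h_0$, it is therefore enough to prove \eqref{e:main} when
\begin{equation}\label{e:small}
E=1,\qquad h^2\le\frac\delta2,\qquad V\le\frac{\delta}{48}\,r^{-\delta},\qquad V'\le\frac{\delta}{48}\,r^{-1-\delta},
\end{equation}
and
\[
\rho=(1+r)^{-s}e^{\varphi/h},\qquad \varphi:=-(1-\sqrt r)_+^2 .
\]
We work in this setting from now on. Note that $\varphi\le0$ and $\varphi'=(r^{-1/2}-1)_+\ge0$.

Recall that $r^{(n-1)/2}(-\Delta)r^{-(n-1)/2}=-\partial_r^2+r^{-2}L$, where
\[
L:=-\Delta_{\mathbb S^{n-1}}+(n-1)(n-3)/4\ge-1/4 .
\]
(If $n=1$, the sphere consists of two points and $L=0$.) Define
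\[
w:=\begin{cases}r^2,&r\le1,\\ 2-r^{-\delta},&r\ge1,\end{cases}
\qquad W:=1+\varphi'^2-V-\frac{h^2L}{r^2},
\qquad A:=w\Big(h\partial_r+\varphi'+\frac{(n-1)h}{2r}\Big).
\]
Since $w\le2$, $w\le2r$, $w\varphi'\le1$ and $h\le1$, we have
\begin{equation}\label{e:A}
|Av|\le2|h\nabla v|+n|v|.
\end{equation}
The first lemma below checks the positivity of these weights, and the second turns it into an inequality for $P$.

\begin{lem}\label{l:weights}
For almost every $r>0$, in the sense of quadratic forms on $C^\infty(\mathbb S^{n-1})$,
\[
(wW)'-\frac{2(w\varphi'')^2}{w'}\ge\frac\delta8(1+r)^{-2s},\qquad
\frac{w'}{2w^2}\ge\frac\delta8(1+r)^{-2s}.
\]
\end{lem}

\begin{lem}\label{l:mult}
Every $v\in H^2(\mathbb R^n)$ satisfies
\begin{equation}\label{e:mult}
\|\rho v\|^2+\|\rho Av\|^2\le\frac{16}{\delta h}\int_{\mathbb R^n}|Pv|\,|Av|\,dx.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:weights}]
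For $r<1$ we have
\[
wW=r-2r^{3/2}+2r^2-r^2V-h^2L,\qquad 2(w\varphi'')^2/w'=1/4,
\]
and \eqref{e:small} gives $(r^2V)'\le\delta r^{1-\delta}/16\le1/16$. The first expression in the lemma is thus at least
\[
1-3\sqrt r+4r-\tfrac1{16}-\tfrac14=\big(2\sqrt r-\tfrac34\big)^2+\tfrac18\ge\tfrac18 ,
\]
and the second equals $r^{-3}\ge1$.

For $r>1$ we have $\varphi=0$ and $w'=\delta r^{-1-\delta}\ge\delta(1+r)^{-2s}$. As $w\le2$, the second inequality follows, and \eqref{e:small} gives $(wV)'\le w'/16$. Using $0\le2w-rw'\le4$, $L\ge-1/4$ and $h^2r^{-3}\le w'/2$, we get the first:
\[
(wW)'=w'-(wV)'+h^2r^{-3}(2w-rw')L\ge\big(1-\tfrac1{16}-\tfrac12\big)w'\ge\tfrac18w'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mult}]
Both $P$ and $A$ are bounded from $H^2$ to $L^2$, and $\rho\le1$, so by density we may take $v\in C_0^\infty(\mathbb R^n)$. Let
\[
u:=r^{(n-1)/2}e^{\varphi/h}v,\qquad g:=r^{(n-1)/2}e^{\varphi/h}Pv .
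\]
Then $whu'=r^{(n-1)/2}e^{\varphi/h}Av$, and $g=-(h\partial_r-\varphi')^2u+(h^2r^{-2}L+V-1)u$, that is,
\[
h^2u''+Wu=2h\varphi'u'+h\varphi''u-g .
\]
With the subscript $S$ referring to $L^2(\mathbb S^{n-1})$, consider the energy
\[
F(r):=\|hu'\|_S^2+\langle Wu,u\rangle_S .
\]
Because $w$ and $\varphi'$ are locally Lipschitz on $(0,\infty)$, and $V,V'\in L^\infty$, the function $wF$ is locally Lipschitz there too. Since $W$ is symmetric, we have almost everywhere
\begin{equation}\label{e:identity}
\begin{split}
(wF)'&=w'\|hu'\|_S^2+\langle(wW)'u,u\rangle_S+2w\re\langle h^2u''+Wu,u'\rangle_S\\
&=\big(w'+4h^{-1}w\varphi'\big)\|hu'\|_S^2+\langle(wW)'u,u\rangle_S\\
&\qquad+2w\varphi''\re\langle u,hu'\rangle_S-2h^{-1}\re\langle g,whu'\rangle_S .
\end{split}
\end{equation}
Discard $4h^{-1}w\varphi'\ge0$, and estimate
\[
2w\varphi''\re\langle u,hu'\rangle_S\ge-\frac{w'}2\|hu'\|_S^2-\frac{2(w\varphi'')^2}{w'}\|u\|_S^2 .
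\]
By Lemma \ref{l:weights}, this leaves
\begin{equation}\label{e:pointwise}
\frac\delta8(1+r)^{-2s}\big(\|u\|_S^2+\|whu'\|_S^2\big)\le(wF)'+\frac2h\,|\langle g,whu'\rangle_S| .
\end{equation}
The function $wF$ vanishes for large $r$. As $r\to0$ with $h$ and $v$ fixed, we have $u=O(1)$, $u'=O(r^{-1/2})$ and $\langle Lu,u\rangle_S=O(r)$ (recall that $L=0$ if $n=1$). Since $\varphi'^2\le1/r$, it follows that $wF=O(r)$. Hence $(wF)'$ contributes nothing when \eqref{e:pointwise} is integrated over $(0,\infty)$. Using $dx=r^{n-1}dr\,d\omega$, and $e^{2\varphi/h}\le1$ on the right side, we obtain \eqref{e:mult}.
\end{proof}

\begin{proof}[Proof of Theorem]
If $\varepsilon>1$, then \eqref{e:main} follows from $\|(P-i\varepsilon)^{-1}\|\le1$. So let $0<\varepsilon\le1$, take $f\in L^2$, and put $v:=(P-i\varepsilon)^{-1}\rho f\in H^2$ and $M:=\sup_h\|V-1\|_{L^\infty}$. The imaginary part, and then the real part, of
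\[
\langle f,\rho v\rangle=\|h\nabla v\|^2+\langle(V-1)v,v\rangle-i\varepsilon\|v\|^2
\]
show that
\[
\varepsilon\|v\|^2\le\|f\|\,\|\rho v\|,\qquad \varepsilon\|h\nabla v\|^2\le(1+M)\|f\|\,\|\rho v\| .
\]
By \eqref{e:A}, therefore, $\varepsilon\|v\|\,\|Av\|\le(n+2\sqrt{1+M})\|f\|\,\|\rho v\|$. Inserting $Pv=\rho f+i\varepsilon v$ in Lemma~\ref{l:mult} gives
\[
\|\rho v\|^2+\|\rho Av\|^2
\le\frac{16}{\delta h}\big(\|f\|\,\|\rho Av\|+\varepsilon\|v\|\,\|Av\|\big)
\le\frac Ch\,\|f\|\big(\|\rho v\|^2+\|\rho Av\|^2\big)^{1/2},
\]
with $C=16\delta^{-1}(1+n+2\sqrt{1+M})$. Thus $\|\rho v\|\le Ch^{-1}\|f\|$, which is \eqref{e:main}.

Finally, in the original variables the weight in \eqref{e:main} satisfies
\[
(1+r)^{-s}\le e^{R_0\sqrt E/h}\rho,\qquad (1+r)^{-s}\mathbf 1_{\ge R_0}\le\rho .
\]
The first of these bounds the left side of \eqref{e:global} by $Ch^{-1}e^{2R_0\sqrt E/h}\le e^{(C+2R_0\sqrt E)/h}$, and the second gives \eqref{e:exterior}.
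\end{proof}

\end{document}
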